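# The Structure of Risk Domains

Claude

*Autonomous unpublished manuscript*

**Abstract**

A set of prizes is a *domain* if the agent's ranking of lotteries within it depends neither on the probability of reaching it nor on what happens otherwise. We determine how domains can be arranged for a continuous preference over lotteries, without assuming expected utility anywhere. Suppose two domains overlap and each of the three resulting pieces contains two prizes that are not indifferent. Then both domains are evaluated by one formula: an average of the values of the pieces, modified at most by a Shannon entropy term or by power weights. Domains therefore form a canonical tree, and the formula is identified wherever they overlap. Under a weak monotonicity axiom only the plain average survives. This yields a characterization of the pure risk model with three or more domains that allows non-expected utility within each.

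# 1 Introduction

People may be bold about one kind of outcome and timid about another. Dillenberger and Lu (2026) give this idea behavioral content. In their *pure risk* model, the prizes are partitioned into sets $D_1,\dots,D_n$, and a lottery $p$ with conditional lotteries $q_i$ has value

$$V(p)=\sum_i p(D_i)\,\phi_i^{-1}\Big(\sum_{x\in D_i}q_i(x)\,\phi_i(u(x))\Big). \tag{1}$$

The function $\phi_i$ measures the attitude toward risk in $D_i$. They show that the partition can be recovered from choices generated by a regular version of (1).

The model builds in three restrictions: domains never overlap, expected utility holds inside each, and their values are averaged linearly. Its authors present it as a benchmark and suggest relaxing the second restriction. This paper drops all three and asks what follows from the idea of a domain alone. The following examples show what is at stake.

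**Example 1** (Two ways to sort prizes)**.** There are four goods: a trip now, a trip next year, cash now, and cash next year. Each comes in several sizes. An agent treats trips as a self-contained category and applies expected utility to them. She does the same for prizes received now. She also claims to be more tolerant of risk over future trips than over equally desirable amounts of current cash.

These statements turn out to be inconsistent. The first two force a single expected utility function on the three goods involved. Had she sorted prizes first by kind and only then by date, each good could have carried its own risk attitude.

**Example 2** (A taste for surprise)**.** Another agent adds to expected utility a positive multiple of the entropy of the good she will receive. She may prefer a coin toss between two goods to either one, much like the travelers in Toussaert (2024). Yet every collection of goods is a self-contained category for her. Overlap alone therefore does not imply linearity.

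Our first main result, in Section 2.2, shows that Example 2 is one of only two ways to escape linearity. The other is to raise probabilities to a fixed power. Theorem 1 derives this from a single pair of overlapping domains. It assumes no smoothness or monotonicity, and preferences inside the three pieces are arbitrary.

Our second main result, in Section 2.3, describes all domains at once. Theorem 2 attaches to every continuous preference a tree of sets of goods. Each domain is a node of the tree, or a union of children of a node at which the formula of Theorem 1 applies. Every tree occurs. Hierarchy is thus a consequence of having domains, and it can be identified without first choosing a model.

Section 3 turns these results into a characterization. If a gamble between two prizes is always ranked between them, then the outer average in (1), with three or more terms, is equivalent to one ordinal condition: two overlapping domains cover the prizes.

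# 2 Model

## 2.1 Domains

Let $X$ be a set of prizes, finite or infinite. For $A\subset X$, let $\Delta A$ be the set of finitely supported lotteries on $A$. We identify a prize $x$ with the degenerate lottery $\delta_x$ and write $xay$ for $a\delta_x+(1-a)\delta_y$. A function on $\Delta A$ is *continuous* if its restriction to $\Delta Y$ is continuous for every finite $Y\subset A$. The following axiom is maintained throughout Section 2.

**Axiom 1** (Continuity)**.** *The preference $\succeq$ on $\Delta X$ is represented by a continuous function $V$.*

For finite $X$, this says that $\succeq$ is complete and transitive with closed contour sets.

**Definition 1.** A nonempty set $A\subset X$ is a *domain* if for all $p,q\in\Delta A$, $r\in\Delta(X\setminus A)$ and $a\in(0,1)$,

$$p\succeq q\iff ap+(1-a)r\succeq aq+(1-a)r.$$

Equivalently, an agent who learns that her prize lies in $A$, and applies $\succeq$ to the conditional lotteries, ranks her options as she did beforehand. Nothing is required of mixtures inside $A$, so Allais-type behavior is allowed there. The set $X$ is always a domain. Under (1), so is every union of the $D_i$.

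Two sets $A$ and $B$ *overlap* if $A\setminus B$, $A\cap B$ and $B\setminus A$ are all nonempty. A set is *essential* if it contains two prizes that are not indifferent.

## 2.2 Overlapping Domains

Let $D_1,\dots,D_n$ be disjoint sets, which we call cells. A lottery on their union can be written as $p=\sum_i m_iq_i$, with $m_i=p(D_i)$ and $q_i\in\Delta D_i$. Let $H(m)=-\sum_i m_i\log m_i$. Terms with $m_i=0$ are omitted from all sums.

**Definition 2.** A function $W$ is *elementary over* $(D_1,\dots,D_n)$ if

$$W(p)=\sum_i m_i^{\rho}\,U_i(q_i)+\kappa H(m), \tag{2}$$

where each $U_i:\Delta D_i\to\mathbb R$ is continuous, $\rho>0$, and $\kappa=0$ unless $\rho=1$. It is *linear* if $\rho=1$ and $\kappa=0$. A *rescaling* of $W$ is a function $\alpha W+\beta$, where $\alpha>0$, and $\beta=0$ unless $\rho=1$.

Linearity refers only to aggregation across cells; the $U_i$ need not be affine. If $p$ and $r$ are supported on disjoint unions of cells, then (2) gives the grouping identity

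$$W(ap+(1-a)r)=a^\rho W(p)+(1-a)^\rho W(r)+\kappa H(a,1-a). \tag{3}$$

So if an elementary function represents $\succeq$ on $\Delta X$, every union of cells is a domain. Our first theorem shows that a single overlap forces this functional form.

**Theorem 1.** *Let $A$ and $B$ be domains such that $D_1=A\setminus B$, $D_2=A\cap B$ and $D_3=B\setminus A$ are essential. Then each $D_i$ is a domain, and some elementary $W$ over $(D_1,D_2,D_3)$ represents $\succeq$ on $\Delta A$ and on $\Delta B$. The function $W$ is unique up to rescaling.*

*Proof.* See Appendix A. □

Here is the idea. When the probabilities of the three pieces are held fixed, Gorman's (1968) theorem gives an additive representation in their values. This says nothing about comparisons that move probability between pieces. To handle these, we trade probability against value inside one domain while remaining on an indifference curve. Consistency with the other domain makes the weight on each piece a multiplicative function of its probability, hence a power. What remains is a function of the probabilities alone. It solves a form of the fundamental equation of information, which produces the entropy term.

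A first consequence concerns the portability of risk attitudes.

**Corollary 1.** *Let $A$ and $B$ be as in Theorem 1. If $\succeq$ has expected utility representations on $\Delta A$ and on $\Delta B$, then it has one on $\Delta(A\cup B)$.*

*Proof.* An expected utility function on $\Delta A$ is linear over $(D_1,D_2)$. By Lemma 3 in Appendix A, $W$ is a rescaling of it on $\Delta A$. Hence $W$ is linear and $U_1,U_2$ are affine. Likewise $U_3$ is affine. By Lemma 4(c) in Appendix B, $W$ represents $\succeq$ on $\Delta(A\cup B)$. □

This explains Example 1. Sharing two non-indifferent prizes ties together the risk attitudes in $A$ and $B$ at all utility levels, including levels that the shared prizes do not reach. The next example shows why the pieces must be essential.

**Example 3.** Let $X=\{-2,-1,0,1,2\}$. Write $g=p(1)+2p(2)$ for the expected gain and $\ell=p(-1)+2p(-2)$ for the expected loss, and let

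$$V(p)=\min\{2g-\ell,\ 3g-2\ell\}.$$

The sets $\{0,1,2\}$ and $\{-2,-1,0\}$ are domains. Expected utility holds on each but not on their union, so one shared prize is not enough in Corollary 1.

Mixing with the prize $0$ only rescales $V$, so $X\setminus\{0\}$ is also a domain. If Theorem 1 applied to $\{0,1,2\}$ and $X\setminus\{0\}$, the ranking of $(g,\ell)\in[\frac12,1]^2$ would be additive. Uniqueness of additive representations on the rectangles $[\frac12,t]\times[t,1]$ would make both summands affine. This contradicts the kink at $g=\ell$.

## 2.3 Identification

Fix a finite partition of $X$ into essential sets, called *goods*. For instance, a good may consist of one item bundled with different side payments. Goods are the units in which the analyst describes prizes, and they are not assumed to be domains. In this subsection and in Section 3, we consider only domains that are unions of goods.

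Join two domains by an edge if they overlap. A connected component with at least two members is a *cluster*.

**Definition 3.** The *nodes* of $\succeq$ are the domains that overlap no other domain, together with the union of each cluster. The union of a cluster is a *free* node. The *children* of a node are the maximal nodes strictly contained in it.

This definition uses only choice behavior. A family of sets is a *tree* if it contains $X$ and no two of its members overlap.

The last part of the next theorem uses either one of two mild axioms.

**Axiom 2** (Monotonicity)**.** *If $x\succeq y$, then $x\succeq xay\succeq y$ for all $a\in[0,1]$.*

**Axiom 3** (Compensation)**.** *For every lottery $p$ and every good, some lottery on that good is indifferent to $p$.*

Axiom 2 concerns only two-prize lotteries, and (1) satisfies it. Axiom 3 holds when side payments can make up for any difference, and it permits a taste for surprise.

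**Theorem 2.** *Let $\succeq$ satisfy Axiom 1.*

(1) *The nodes form a tree. If $S$ is the union of a cluster, then its children are domains, there are at least three of them, and they partition $S$. Every member of the cluster is a union of children of $S$.*

(2) *For each free node $S$, there is an elementary $W_S$ over its children that represents $\succeq$ on $\Delta A$ for every domain $A\neq S$ that is a union of these children. It is unique up to rescaling.*

(3) *If Axiom 2 or Axiom 3 holds, then $W_S$ represents $\succeq$ on all of $\Delta S$, and the domains are exactly the nodes and the nonempty unions of children of a free node. Under Axiom 2, every $W_S$ is linear.*

*Proof.* See Appendix B. □

Under either axiom, each node therefore has an all-or-nothing property. Either every grouping of its children is a domain and (2) holds, or no domain lies strictly between a child and the node. The exponent $\rho$ is identified at each free node, and so are $\kappa$ and the $U_i$ once the scale is fixed.

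One implication is that a monotone agent who sorts prizes by two crossing criteria can attach no additional risk attitude to either.

**Corollary 2.** *Suppose the goods are the entries of a table with at least two rows and two columns, and every row and column is a domain. Under Axiom 2, $\succeq$ is represented by a function that is linear over the goods. If expected utility holds within each good, it holds on $\Delta X$.*

*Proof.* Every row overlaps every column, so they belong to one cluster, whose union is $X$. Rows and columns are unions of children of $X$, so these children are the goods. Apply Theorem 2(3).

For the last claim, suppose in addition that expected utility holds within each good *on the common scale*, that is, the functions $U_i$ just obtained are affine. Then (2) is an expected utility function. This is the sense in which the last claim is meant; it holds in particular whenever expected utility holds within each row, by Lemma 3 applied to one good and the rest of its row. □

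The description in Theorem 2(3) cannot be narrowed, even when every good is a domain.

**Proposition 1.** *Let $X=K\times\mathbb R$, with $K$ finite and goods $\{k\}\times\mathbb R$. Take any tree of nonempty unions of goods that contains every good. Mark any collection of its nodes that have at least three children. Some preference satisfying Axioms 1 and 3 has exactly these nodes, and its free nodes are the marked ones.*

*Proof.* See Appendix C. □

We close the section with three remarks.

**The pure risk partition.** Suppose (1) holds, $n\ge2$, and the $D_i$ are unions of goods. Then every $D_i$ with non-affine $\phi_i$ is a child of $X$.

To see this, suppose a domain $B$ overlaps $D_i$. Lemma 4 gives a representation $W$ on $\Delta(D_i\cup B)$ that is linear over the three pieces. Now $V$ is linear over $(D_i,B\setminus D_i)$, and $\phi_i\circ V$ is linear over $(D_i\setminus B,D_i\cap B)$. By Lemma 3, both are affine in $W$ on $\Delta D_i$, so $\phi_i$ is affine. Hence $D_i$ is a node. A node strictly between $D_i$ and $X$ would overlap the domain $X\setminus D_i$, and Appendix B shows that no node overlaps a domain.

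**Nested risk attitudes.** Under Axiom 2, suppose a free node $D$ is a child of a free node $S$. Both $W_D$ and $W_S$ represent $\succeq$ on $\Delta D$, so $W_D=\phi_D\circ W_S$ there for a strictly increasing $\phi_D$. This is the counterpart of $\phi_i$ at any depth of the tree. Theorem 2 identifies it up to positive affine changes of its argument and its value, with no differentiability assumption.

**The role of Axioms 2 and 3.** Part (3) of Theorem 2 can fail if both are dropped, as the next example shows.

**Example 4.** There are three goods $D_i=\{x_i,y_i\}$. Let $U_i(q)=q(x_i)$ for $i=1,3$, let $U_2(q)=q(x_2)-1$, and let $W=\sum_i m_i^2U_i$. Define

$$V=W+(W-\tfrac12)^+\,\mathbf 1\{m_3>\tfrac12\}.$$

Since $W>\frac12$ requires $m_1>\frac12$ or $m_3>\frac12$, the function $V$ is continuous. It is a strictly increasing function of $W$ when $m_3$ is fixed, and also when $m_1$ is fixed. So $D_1\cup D_2$ and $D_2\cup D_3$ are domains. But $D_1\cup D_3$ is not, because $x_3\succ x_1$ while $x_3\frac12x_2\sim x_1\frac12x_2$.

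# 3 Characterization

We now characterize preferences that average across domains as in (1) but may violate expected utility within them. One further axiom is needed.

**Axiom 4** (Overlap)**.** *$X$ is the union of two overlapping domains.*

The axiom asserts independence only for two sets of prizes, and only for mixtures with prizes outside them.

**Theorem 3.** *The preference $\succeq$ satisfies Axioms 1, 2 and 4 iff it is represented by*

$$W(p)=\sum_{i=1}^n p(D_i)\,U_i(q_i), \tag{4}$$

*where $n\ge3$, the sets $D_i$ partition $X$ into unions of goods, and each $U_i$ is continuous and represents a preference on $\Delta D_i$ satisfying Axiom 2.*

*In that case, the children of $X$ form such a partition, and they refine every other one. The function $W$ is unique up to a positive affine transformation.*

*Proof.* By Axiom 4, $X$ is a free node, so Theorem 2(3) gives (4) over its children. Conversely, (4) satisfies Axioms 1 and 2, and $X\setminus D_1$ and $X\setminus D_2$ are overlapping domains that cover $X$.

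Let $E$ be a cell of another representation $W'$ of the form (4). Both $E$ and $X\setminus E$ are domains. Suppose both meet a child $D$ of $X$. Neither contains $D$ and neither overlaps it, so both lie in $D$, which is impossible. Hence $E$ is a union of children. Finally, $W$ and $W'$ are both linear over $(E,X\setminus E)$, so Lemma 3 applies. □

**Corollary 3.** *If, in addition, the independence axiom holds on each $\Delta D_i$, then $\succeq$ has a pure risk representation (1).*

*Proof.* By the von Neumann–Morgenstern theorem, $U_i(q)=\psi_i(\sum_x q(x)v_i(x))$ for some $v_i$ and some strictly increasing $\psi_i$. The function $\psi_i$ maps an interval onto an interval, so it is continuous. Take $u=\psi_i\circ v_i$ on $D_i$ and $\phi_i=\psi_i^{-1}$. □

Dillenberger and Lu obtain the outer average from an independence axiom for mixtures across domains and a symmetry axiom. With three or more essential cells, Theorem 3 derives both from Axioms 2 and 4.

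Their theorem also covers two cells and cells that are not essential, which ours does not. With two cells, Definition 1 cannot select a formula: any continuous aggregator that is strictly increasing in the value of each cell with positive probability makes both cells domains.

# 4 Related literature

Dillenberger and Lu (2026) introduce subjective domains of prizes and identify them within (1). Our notion of a domain is weaker than theirs, and our identification result does not presuppose a representation. Ke and Zhang (2026) axiomatize a tree representation for multidimensional risk and identify its simplest tree. Their tree arranges the coordinates of a prize, with a conditional expectation at each vertex. Ours arranges mutually exclusive sets of prizes and exists for every continuous preference.

The closest mathematical antecedent is Gorman (1968). He shows that overlapping separable sets of coordinates in a product space imply additivity, and he organizes separable sets into a utility tree. Keeney (1976) gives counterparts for attributes under expected utility, and Mongin and Pivato (2015) study separability by rows and columns. We borrow Gorman's plan and use his theorem as the first step of our proof. The difference is that a set of prizes influences the rest of a lottery through two numbers, its probability and its value. This accounts for the entropy and power forms. It also accounts for Example 4, in which separable sets are not closed under symmetric difference. The combinatorics of clusters is familiar from modular decomposition (Chein, Habib and Maurer (1981)).

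The functional forms in (2) are not new. Entropy-modified and power-weighted expected utility appear in Meginniss (1976) and Luce, Ng, Marley and Aczél (2008). Rommeswinkel (2019) derives them on procedural mixture spaces, and Mononen (2026) derives them by relaxing independence to allow event splitting. Dong and Mononen (2026) obtain more general costs of complexity from cancellation of common branches. These papers impose their conditions throughout the space of lotteries, and their formulas hold prize by prize. Theorem 1 needs a condition on just two sets and leaves behavior inside the pieces unrestricted. The functional equation in its last step is a variant of those in Aczél and Daróczy (1975); we solve it directly.

Finally, Hammond (1988) shows that consequentialist behavior in all decision trees implies independence, and Machina (1989) discusses the separability that this argument involves. Theorem 2 describes the kinds of news about the prize under which an agent who violates independence can nevertheless be both consequentialist and dynamically consistent.

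# Appendix

## A Proof of Theorem 1

We use two classical facts about products of nondegenerate real intervals. Two functions *rank alike* if they represent the same order.

**Fact 1** (Gorman (1968), Debreu (1960))**.** Let $F(v_1,v_2,v_3)$ be continuous and strictly increasing in each coordinate. Suppose the ranking of $(v_1,v_2)$ does not depend on $v_3$, and the ranking of $(v_2,v_3)$ does not depend on $v_1$. Then $F$ ranks alike with some $e_1(v_1)+e_2(v_2)+e_3(v_3)$, where each $e_i$ is continuous and strictly increasing.

**Fact 2** (Debreu (1960), Wakker (1989))**.** If $e_1(v_1)+e_2(v_2)$ and $e_1'(v_1)+e_2'(v_2)$ rank alike, and all four summands are continuous and strictly increasing, then $e_i'=\alpha e_i+\beta_i$ for a common $\alpha>0$.

Extend $V$ and $\succeq$ to nonzero, finitely supported measures by normalizing their mass to one. Then $A$ is a domain iff

$$\mu\succeq\mu'\iff\mu+\sigma\succeq\mu'+\sigma$$

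for all $\mu,\mu'$ on $A$ of equal positive mass and all $\sigma$ on $X\setminus A$. Write $\sigma_Y$ for the restriction of $\sigma$ to $Y$.

**Lemma 1.** Let $A$ and $B$ be overlapping domains. Then $A\cap B$ is a domain. If $B\setminus A$ is essential, then $A\setminus B$ is a domain.

*Proof.* Let $\mu,\mu'$ have equal positive mass on $A\cap B$, and let $\sigma$ be supported outside $A\cap B$. Since $A$ is a domain, adding $\sigma$ to both has the same effect on their ranking as adding $\sigma_{A\setminus B}$. Since $B$ is a domain, the latter has no effect.

Now let $\mu,\mu'$ have equal positive mass on $A\setminus B$, and let $\sigma$ be supported outside $A\setminus B$. Choose $r\in\Delta(B\setminus A)$ with $V(r)$ in the interior of the interval $V(\Delta(B\setminus A))$. For large $t$, the value of $\sigma_{A\cap B}+tr$ lies in this interval. So that measure is indifferent to some $\tau$ on $B\setminus A$ with the same mass.

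Since $A$ is a domain, replacing $\sigma$ by $\sigma_{A\cap B}+tr$ preserves the ranking of $\mu+\sigma$ and $\mu'+\sigma$. Since $B$ is a domain, we may then replace it by $\tau$. Since $A$ is a domain, we may then delete $\tau$. □

**Reduced coordinates.** Let $D_1,\dots,D_n$ be disjoint essential domains. Put $I_i=V(\Delta D_i)$, a nondegenerate interval with interior $I_i^\circ$. For $\sigma$ supported outside their union, define

$$F_\sigma(m;v)=V\Big(\sum_i m_iq_i+\sigma\Big),\qquad\text{where } q_i\in\Delta D_i \text{ and } V(q_i)=v_i.$$

This is well defined, and it is strictly increasing in $v_i$ when $m_i>0$. It is also continuous. Indeed, each compact subinterval of $I_i$ lies in $V(\Delta Y_i)$ for some finite $Y_i\subset D_i$, and $(m,q)\mapsto(m,v)$ is a quotient map from any compact set onto its image. We write $F$ when $\sigma=0$.

**Lemma 2.** If two continuous real functions on a metric space rank alike on a dense connected subset, they rank alike everywhere.

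*Proof.* On the subset, one function is $\chi$ of the other, where $\chi$ is an increasing bijection between intervals. Extend $\chi$ to an increasing homeomorphism between their closures in $[-\infty,\infty]$ and take limits. □

**Lemma 3.** Let $D_1,D_2$ be disjoint and essential. If $W$ and $W'$ are elementary over $(D_1,D_2)$ and both represent $\succeq$ on $\Delta(D_1\cup D_2)$, then $\rho'=\rho$ and $W'$ is a rescaling of $W$.

*Proof.* Each $U_i$ and $U_i'$ is a strictly increasing function of $V$ on $\Delta D_i$. That function maps an interval onto an interval, so it is continuous. Fact 2 at $m_1=\frac12$ gives $U_i'=\alpha U_i+\beta_i$. At $m_1=a$, it then gives $a^{\rho'-\rho}=(1-a)^{\rho'-\rho}$, so $\rho'=\rho$. Therefore

$$W'-\alpha W=d(a):=\beta_1a^\rho+\beta_2(1-a)^\rho+(\kappa'-\alpha\kappa)H(a,1-a).$$

For $a'$ near $a\in(0,1)$, the ranges of $W$ at $m_1=a$ and at $m_1=a'$ intersect. So some lottery with $m_1=a$ is indifferent to one with $m_1=a'$, and $d(a)=d(a')$. Thus $d$ equals a constant $\beta$ on $[0,1]$. The endpoints give $\beta_1=\beta_2=\beta$. If $\rho\neq1$, then $d(\frac12)=2^{1-\rho}\beta$, so $\beta=0$. □

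We now prove the theorem. By Lemma 1, $D_1,D_2,D_3$ are domains. Write $(a,b,c)$ for their masses. Let $F_A(a,b;v_1,v_2)$ and $F_B(b,c;v_2,v_3)$ be the restrictions of $F$ to $c=0$ and to $a=0$.

**Step 1: fixed probabilities.** Fix $v_i^0\in I_i^\circ$, and $v_2^1\in I_2$ with $v_2^1>v_2^0$. For $s,t>0$, Fact 1 applies to $F(s,1,t;\cdot)$. Normalize its additive representation by $e_i(v_i^0)=0$ and $e_2(v_2^1)=1$.

The sum $e_1+e_2$ ranks alike with $F_A(s,1;\cdot)$. By Fact 2, $(e_1,e_2)$ does not depend on $t$. Likewise $(e_2,e_3)$ does not depend on $s$. So the representation has the form

$$e_1^s(v_1)+u_2(v_2)+e_3^t(v_3).$$

**Step 2: the weights are powers.** For $b\in(0,1)$, let $J_b$ be the open interval $F_B(b,1-b;I_2^\circ\times I_3^\circ)$. Define a continuous, strictly increasing $\psi_b$ on $J_b$ by

$$\psi_b\big(F_B(b,1-b;v_2,v_3)\big)=u_2(v_2)+e_3^{(1-b)/b}(v_3).$$

Because $D_1$ and $B$ are domains, for each $a>0$ there is a function $G_a$, independent of $b$, such that

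$$F(a,b,1-b;v)=G_a\big(v_1,F_B(b,1-b;v_2,v_3)\big).$$

On $I_1\times J_b$, it ranks alike with $e_1^{a/b}+\psi_b$. If $J_b$ meets $J_{b'}$, Fact 2 gives $\alpha>0$ such that

$$e_1^{a/b}=\alpha\, e_1^{a/b'},\qquad \psi_b-\alpha\psi_{b'}\text{ is constant on }J_b\cap J_{b'}. \tag{5}$$

The second relation shows that $\alpha$ does not depend on $a$.

By continuity, $J_b$ meets $J_{1/2}$ for all $b$ near $\frac12$. So for every $\tau$ near $1$ there is $\lambda(\tau)>0$ with $e_1^{\tau s}=\lambda(\tau)e_1^s$ for all $s>0$. The numbers $\tau$ with this property form a multiplicative group, which must therefore be $(0,\infty)$. Hence $\lambda$ is multiplicative and $e_1^s=\lambda(s)u_1$, where $u_1=e_1^1$.

Take $v_1>v_1^0$ and $v_2>v_2^0$. For small $s$, continuity gives $F_A(s,1;v_1,v_2^0)<F_A(s,1;v_1^0,v_2)$, that is, $\lambda(s)u_1(v_1)<u_2(v_2)$. Letting $v_2\downarrow v_2^0$ shows that $\lambda(s)\to0$ as $s\to0$. For $s<1$ we get $\lambda(s)^n=\lambda(s^n)\to0$, so $\lambda(s)<1$. Thus $\lambda$ is strictly increasing and multiplicative, and $\lambda(s)=s^\rho$ with $\rho>0$. Interchanging $A$ and $B$ gives $e_3^t=t^{\rho'}u_3$ with $\rho'>0$.

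By (5), the functions $b^\rho\psi_b$ differ by constants wherever two of them are defined. Their Stieltjes measures therefore combine into one measure on $J=\bigcup_bJ_b$. The set $J$ is an open interval, being open and a continuous image of a connected set. So there is a continuous, strictly increasing $\Psi$ on $J$ that differs from each $b^\rho\psi_b$ by a constant $g(b)$. For interior $v_2,v_3$,

$$\Psi\big(F_B(b,1-b;v_2,v_3)\big)=b^\rho u_2(v_2)+b^{\rho-\rho'}(1-b)^{\rho'}u_3(v_3)+g(b).$$

This identity shows that $g$ is continuous on $(0,1)$.

The function $F_B$ tends to $v_3$ as $b\to0$ and to $v_2$ as $b\to1$. Hence $J$ contains $I_2^\circ$ and $I_3^\circ$. Subtract the identity at two values of $v_3$ and let $b\to0$. Then $b^{\rho-\rho'}$ has a finite positive limit, so $\rho'=\rho$.

It follows that $g$ has limits $g(1)=\Psi(v_2)-u_2(v_2)$ and $g(0)=\Psi(v_3)-u_3(v_3)$. Add constants to $\Psi$ and then to $u_3$, adjusting $g$, so that both limits vanish. Extend $g$ to the closed quadrant by $g(b,c)=(b+c)^\rho g(b/(b+c))$. Treating $A$ in the same way, we obtain, for interior values,

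$$\begin{aligned}(a+b)^\rho\,\Phi\big(F_A(a,b;v_1,v_2)\big)&=a^\rho u_1(v_1)+b^\rho u_2(v_2)+f(a,b),\\ (b+c)^\rho\,\Psi\big(F_B(b,c;v_2,v_3)\big)&=b^\rho u_2(v_2)+c^\rho u_3(v_3)+g(b,c).\end{aligned} \tag{6}$$

Here $\Phi=\Psi=u_2$ on $I_2^\circ$. The functions $f$ and $g$ are continuous, homogeneous of degree $\rho$, and zero on the axes.

**Step 3: the remainder.** Fix $v_2\in I_2^\circ$ and $v_3\in I_3^\circ$. Choose $\varepsilon>0$ so that $w=F_B(b,c;v_2,v_3)$ lies in $I_2^\circ$ whenever $0<c<\varepsilon b$. On the open convex cone $C=\{a>0,\ 0<c<\varepsilon b\}$, put

$$M=a+b+c,\qquad E(a,b,c)=f(a,b+c)+g(b,c).$$

Since $B$ is a domain, we can replace the conditional lottery on $B$ by an indifferent one on $D_2$. This gives $F(a,b,c;v)=F_A(a,b+c;v_1,w)$. For $v_1\in I_1^\circ$, (6) then yields

$$\begin{aligned}M^\rho\,\Phi(F(a,b,c;v))&=a^\rho u_1(v_1)+(b+c)^\rho\Psi(w)+f(a,b+c)\\&=(a+b)^\rho\,\Phi\big(F_A(a,b;v_1,v_2)\big)+c^\rho u_3(v_3)+E(a,b,c)-f(a,b).\end{aligned}$$

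Move $(a,b)$ slightly, keeping $a+b$ and $c$ fixed. By the intermediate value theorem, we can adjust $v_1$ within $I_1^\circ$ so that $F_A(a,b;v_1,v_2)$ is unchanged. Since $A$ is a domain, $F$ is unchanged too. Thus $E(a,b,c)-f(a,b)$ is locally constant in the direction $(1,-1,0)$.

All derivatives below are taken in the sense of distributions on $C$. We have shown that $(\partial_a-\partial_b)(E-f)=0$. Applying $\partial_c$ gives $E_{ac}=E_{bc}$. The definition of $E$ gives $E_{ab}=E_{ac}$. Call the common value $T$. Then $T_a=T_b=T_c=E_{abc}$.

Since $T$ is homogeneous of degree $\rho-2$, Euler's identity reads $MT_a=(\rho-2)T$. So $M^{2-\rho}T$ has zero gradient and is constant on $C$. Define

$$\theta(t)=\begin{cases}t^\rho&\text{if }\rho\neq1\\ t\log t&\text{if }\rho=1,\end{cases}\qquad\Theta(a,b)=\theta(a+b)-\theta(a)-\theta(b).$$

Then $T=k\theta''(M)$ for some constant $k$.

Now $T=E_{ac}=f_{12}(a,b+c)$, and the linear map $(a,b,c)\mapsto(a,b+c)$ sends $C$ onto the open quadrant. So $f-k\Theta$ has zero mixed derivative there, and its increments over rectangles vanish. It is continuous and zero on the axes, so $f=k\Theta$. Symmetrically, $g=k'\Theta$ for some $k'$. Substituting into $E$ gives

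$$k\theta''(M)=E_{bc}=k\theta''(M)+(k'-k)\,\theta''(b+c),$$

so $k'=k$.

**Step 4: conclusion.** If $\rho=1$, then $\Theta(a,1-a)=H(a,1-a)$. Set $U_i=u_i\circ V$ and $\kappa=k$. If $\rho\neq1$, then $\Theta(a,1-a)=1-a^\rho-(1-a)^\rho$. Set $U_i=u_i\circ V-k$ and $\kappa=0$.

By (6), the resulting $W$ ranks alike with $F_A$, and with $F_B$, at positive probabilities and interior values. The $u_i$ are continuous on all of $I_i$, so Lemma 2 extends this to $\Delta A$ and $\Delta B$.

For uniqueness, apply Lemma 3 to $A$ and to $B$. The two rescalings agree on $\Delta D_2$, where $W$ is not constant, so they coincide. □

## B Proof of Theorem 2

We first extend Theorem 1 along a graph.

**Lemma 4.** Let $D_1,\dots,D_n$ be disjoint essential sets with union $S$, where $n\ge3$. Join $i$ and $j$ when $D_i\cup D_j$ is a domain, and suppose this graph is connected. Then each $D_i$ is a domain, and there is an elementary $W$ over $(D_1,\dots,D_n)$ with the following properties.

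(a) $W$ represents $\succeq$ on $\Delta A$ for every domain $A\neq S$ that is a union of cells. This determines $W$ up to rescaling.

(b) If Axiom 2 holds, $W$ is linear.

(c) Suppose that $W$ is linear, or that every lottery is indifferent to some lottery on each $D_i$. Then $W$ represents $\succeq$ on $\Delta S$, and every nonempty union of cells is a domain.

*Proof.* Fix a spanning tree of the graph. Each of its edges is adjacent to another, so each $D_i$ is a domain by Theorem 1.

Apply Theorem 1 to two adjacent edges to define $W$ on three cells. Add the other cells one at a time along the tree. When $k$ is attached to $j$, choose an edge $ij$ already treated and apply Theorem 1 to $(D_i,D_j,D_k)$. By Lemma 3, the resulting function can be rescaled to agree with $W$ on $\Delta(D_i\cup D_j)$. Use it to define $U_k$.

We obtain an elementary $W$ that represents $\succeq$ on each edge of the tree. It is unique up to rescaling by Lemma 3, since adjacent edges share an essential cell. Write $U_i=u_i\circ V$.

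*A path principle.* Let $\Omega$ be the set of $(m,v)$ with $\sum_i m_i=1$, all $m_i>0$ and all $v_i\in I_i^\circ$. Introduce coordinates

$$z_i=(m_i,w_i),\qquad w_i=m_i^\rho u_i(v_i)-\kappa m_i\log m_i.$$

They identify $\Omega$ with an open subset of the hyperplane $\sum_i m_i=1$, and $W=\sum_i w_i$.

Fix $\sigma$ supported outside $S$. A *transfer* along an edge $ij$ of the tree changes $z_i$ and $z_j$ while keeping $z_i+z_j$ fixed. By (3), it preserves the probability of $D_i\cup D_j$ and the value of $W$ at the conditional lottery. Since $D_i\cup D_j$ is a domain on which $W$ represents $\succeq$, the transfer preserves $F_\sigma$.

If $z'$ is close to $z\in\Omega$, we can pass from $z$ to $z'$ within $\Omega$ as follows. First change $w_1$ by $W(z')-W(z)$. The remaining changes in the $z_i$ sum to zero, so they are achieved by one small transfer along each edge. Hence $F_\sigma(z')-F_\sigma(z)$ has the same sign as $W(z')-W(z)$. This gives:

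(P) If $W$ is constant, or strictly increasing, along a continuous path in $\Omega$, then so is $F_\sigma$.

*Proof of (a).* Call a lottery on a union of cells *interior* if each of those cells has positive probability and a value in $I_i^\circ$. Take interior $p_0,p_1\in\Delta A$, joined in reduced coordinates by a continuous path $p_t$ of interior lotteries. Fix an interior $r\in\Delta(S\setminus A)$ and a cell $D_k$ outside $A$.

Along the path $\varepsilon p_t+(1-\varepsilon)r$, add

$$\varepsilon^\rho\big[(1-t)W(p_0)+tW(p_1)-W(p_t)\big]$$

to the coordinate $w_k$. For small $\varepsilon$, the new path stays in $\Omega$. It has the same endpoints, and by (3), $W$ is affine in $t$ along it. By (P), the endpoints are ranked as $W$ ranks $p_0$ and $p_1$. Since $A$ is a domain, so are $p_0$ and $p_1$. Lemma 2 extends this to $\Delta A$.

*Proof of (b).* Suppose $W$ is not linear. We can choose prizes $x\in D_i$ and $y\in D_j$, with $i\neq j$, such that $h(a)=W(xay)$ is strictly concave or strictly convex and has a critical point $a^*\in(0,1)$. If $\kappa\neq0$, any such pair works. If $\rho\neq1$, each cell contains a prize at which $W\neq0$. Since $n\ge3$, two of these values have the same sign, and that pair works.

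We claim that $V(xa_0y)<V(xa_1y)$ whenever $0<a_0<a_1<1$ and $h'>0$ on $[a_0,a_1]$. Write $F(a,v)$ for the value of probability $a$ on a lottery in $D_i$ of value $v$ and probability $1-a$ on $y$. Choose $v^-<v^+$ in $I_i$ with $v^-\le V(x)\le v^+$.

As $a$ rises from $a_0$ to $a_1$, let $u_i(v)$ fall linearly from $u_i(v^+)$ to $u_i(v^-)$. If $v^\pm$ are close enough to $V(x)$, then $W$ has a positive derivative along this path. The derivative stays positive if we contract $u_i(v_i)$ and $u_j(v_j)$ slightly toward interior values, and then mix with a small probability of a fixed interior lottery on the other cells. The perturbed paths lie in $\Omega$. Applying (P) and taking limits gives the middle inequality in

$$V(xa_0y)\le F(a_0,v^+)\le F(a_1,v^-)\le V(xa_1y).$$

At least one outer inequality is strict, which proves the claim.

Interchanging $x$ and $y$ covers intervals on which $h'<0$. Hence $xa^*y$ is strictly better than both prizes or strictly worse than both. This violates Axiom 2.

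*Proof of (c).* We show that $W(p)$ and $V(p+\sigma)$ rank $\Delta S$ alike, for every $\sigma$ supported outside $S$.

If $W$ is linear, then $\Omega$ is convex in the coordinates $z$. Apply (P) to line segments, and then Lemma 2.

Under the other hypothesis, root the spanning tree at $1$. Take a leaf $i\neq1$ with neighbor $j$. Replace the conditional lottery on $D_i\cup D_j$, if there is one, by an indifferent lottery on $D_j$. This preserves both $W(p)$ and $V(p+\sigma)$. Delete the leaf and repeat. We end in $\Delta D_1$, where the two functions rank alike.

Taking $\sigma=0$ shows that $W$ represents $\succeq$ on $\Delta S$. The statement for general $\sigma$, together with (3), shows that every nonempty union of cells is a domain. □

We now prove Theorem 2. Every nonempty union of goods is essential. So by Lemma 1, the intersection and both differences of overlapping domains are domains.

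Let $\mathcal C$ be a cluster with union $S$. Partition $S$ into *cells* by grouping prizes that belong to the same members of $\mathcal C$. There are at least three cells, and each is a union of goods. We use the following observation.

(†) A nonempty set $N$ that overlaps no member of $\mathcal C$ is disjoint from $S$, contains $S$, or lies in one cell.

To prove it, suppose $N$ meets $S$. If some member $A$ lies in $N$, so does every member that overlaps $A$, because such a member meets $N$ and cannot contain it. By connectedness, $S\subset N$. Otherwise, each member either contains $N$ or is disjoint from it, so $N$ lies in one cell.

**The graph on the cells is connected.** Let $\mathcal F$ be the family of domains other than $S$ that are unions of cells. We show, by induction on the number of cells in $A\in\mathcal F$, that the graph of Lemma 4 is connected on $A$. This is clear for one or two cells.

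Suppose $A$ has at least three. By (†), some member of $\mathcal C$ overlaps $A$. It splits $A$ into disjoint sets $P,Q\in\mathcal F$. One of them, say $Q$, has at least two cells. By (†), some $B\in\mathcal C$ overlaps $Q$.

If $B\subset A$, let $A'=B$. Otherwise $B$ overlaps $A$. Then $A\cap B$ and $A\setminus B$ belong to $\mathcal F$ and both meet $Q$; let $A'$ be one that also meets $P$. In either case, $A'\in\mathcal F$ is a proper subset of $A$ that meets both $P$ and $Q$. By induction, the graph is connected on $P$, on $Q$ and on $A'$. Hence it is connected on $A$.

Since $\mathcal C\subset\mathcal F$ and overlapping members share a cell, the graph is connected on $S$. Lemma 4 therefore applies. In particular, the cells are domains.

**The cells are the children of $S$.** A member of $\mathcal C$ overlaps neither $S$ nor a cell. Any other domain overlaps no member of $\mathcal C$, so by (†) it too overlaps neither $S$ nor a cell. Thus the cells are nodes. Since $\mathcal C$ was arbitrary, no node overlaps a domain.

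It follows that (†) applies to every node. So no node overlaps $S$, and every node strictly inside $S$ lies in a cell. The nodes therefore form a tree, and the cells are the children of $S$. This proves part (1).

Part (2) is Lemma 4(a). Part (3) follows from part (1) and Lemma 4(b) and (c). □

## C Proof of Proposition 1

Let $K=\{1,\dots,N\}$, and identify unions of goods with subsets of $K$. For $m\in\mathbb R_+^K$ and a nonterminal node $S$ of the given tree, let $\mu_1,\dots,\mu_n$ be the masses of its children and let $\mu$ be their sum. Define

$$h_S(m)=\begin{cases}\mu\log\mu-\sum_i\mu_i\log\mu_i&\text{if }S\text{ is marked}\\(\mu_1\cdots\mu_n)^{1/n}&\text{otherwise.}\end{cases}$$

Put $h=\sum_S\eta^{d(S)}h_S$, where $d(S)$ is the depth of $S$ and $\eta>0$ will be small. Let

$$V(p)=\sum_{(k,t)}p(k,t)\,t+h(m_p),$$

where $m_p$ is the marginal of $p$ on $K$. Axioms 1 and 3 hold.

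The function $h$ is homogeneous of degree one, and side payments can make any two marginals indifferent. Hence $A\subset K$ is a domain iff, for $\nu$ on $A$ and $\sigma$ outside $A$, the difference $h(\nu+\sigma)-h(\nu)$ depends on $\nu$ only through its mass. This holds term by term when $A$ is a node or a union of children of a marked node. For any domain $A$, it implies that at strictly positive $m$,

$$\partial_l(\partial_j-\partial_k)h=0\qquad\text{for all }j,k\in A,\ l\notin A. \tag{7}$$

Let $A$ be any other nonempty set, and let $S$ be the smallest node containing it. Then $A$ meets at least two children of $S$. Evaluate at the point $m_k=2^k$, where distinct children have distinct masses. There are two cases.

* $A$ meets some child $D_1$ without containing it. Take $j\in A\cap D_1$, $l\in D_1\setminus A$, and $k\in A\cap D_2$ for another child $D_2$. The contribution of $h_S$ to (7) is $(h_S)_{11}-(h_S)_{12}$, which is negative for both formulas.

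* $A$ is a union of children. Then $S$ is unmarked and $A\neq S$. Take $j\in D_1\subset A$, $k\in D_2\subset A$, and $l$ in a child $D_3$ outside $A$. The contribution is $\frac{h_S}{n^2\mu_3}\big(\frac1{\mu_1}-\frac1{\mu_2}\big)\neq0$.

Nodes above $S$ or disjoint from it contribute zero. Nodes below $S$ carry higher powers of $\eta$. So (7) fails for all sufficiently small $\eta$. There are finitely many sets $A$, so one $\eta$ works for all of them.

The domains are therefore exactly the given nodes and the nonempty unions of children of a marked node. Each cluster consists of the unions of at least two, but not all, children of one marked node. This proves the proposition. □

# References

Aczél, J., and Z. Daróczy (1975). *On Measures of Information and Their Characterizations*. Academic Press.

Chein, M., M. Habib, and M. C. Maurer (1981). "Partitive hypergraphs." *Discrete Mathematics* 37, 35–50.

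Debreu, G. (1960). "Topological methods in cardinal utility theory." In *Mathematical Methods in the Social Sciences*, 16–26. Stanford University Press.

Dillenberger, D., and J. Lu (2026). "Pure risk." arXiv:2608.29506.

Dong, X., and L. Mononen (2026). "Decomposing the cost of complexity under risk." arXiv:2611.09381.

Gorman, W. M. (1968). "The structure of utility functions." *Review of Economic Studies* 35, 367–390.

Hammond, P. J. (1988). "Consequentialist foundations for expected utility." *Theory and Decision* 25, 25–78.

Ke, S., and M. Zhang (2026). "Decision making under multidimensional risk." arXiv:2608.05043.

Keeney, R. L. (1976). "Utility independence properties on overlapping attributes." IIASA Research Memorandum RM-76-006.

Luce, R. D., C. T. Ng, A. A. J. Marley, and J. Aczél (2008). "Utility of gambling II: Entropy-modified linear weighted utility." *Economic Theory* 36, 165–187.

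Machina, M. J. (1989). "Dynamic consistency and non-expected utility models of choice under uncertainty." *Journal of Economic Literature* 27, 1622–1668.

Meginniss, J. R. (1976). "A new class of symmetric utility rules for gambles, subjective marginal probability functions, and a generalized Bayes' rule." *Proceedings of the American Statistical Association, Business and Economic Statistics Section*, 471–476.

Mongin, P., and M. Pivato (2015). "Ranking multidimensional alternatives and uncertain prospects." *Journal of Economic Theory* 157, 146–171.

Mononen, L. (2026). "On preference for simplicity and probability weighting." *Journal of Economic Theory*.

Rommeswinkel, H. (2019). "Procedural mixture spaces." MPRA Paper 92535.

Toussaert, S. (2024). Experiment on surprise holiday trips, as reported in Dillenberger and Lu (2026), Section 4.

Wakker, P. P. (1989). *Additive Representations of Preferences*. Kluwer.
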